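\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=.95in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\al}{\alpha}
\newcommand{\De}{\Delta}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\Sc}{\mathscr{S}}
\newcommand{\Qav}{Q_{\mathrm{av}}}
\DeclareMathOperator{\Tr}{Tr}

\title[A short proof of the emergence of an outlier]{A short proof of the emergence of an outlier\\ for a rank-one perturbation of a Wigner matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be an $N\times N$ Wigner matrix and $v$ a unit vector. Dubach and Erd\H{o}s deduced from the isotropic local law that one eigenvalue of $H+itvv^*$ stands apart from the others as soon as $t>1+N^{-1/3+\eps}$. We give a short proof of their theorem, with the same bounds, that quotes neither a local law nor any other result on random matrices. It rests on an exact fixed point equation for the eigenvalues and one integration by parts.
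\end{abstract}

\maketitle

\section*{Introduction}

A perturbation of rank one can pull a single eigenvalue away from the spectrum of a large random matrix; see the surveys \cite{Forrester,DR}. When the matrix is Hermitian and the perturbation anti-Hermitian, this outlier models the broad resonance of a chaotic system with one open channel \cite{FS}. For a fixed coupling strength it was located by O'Rourke and Wood \cite{OW} and by Rochet \cite{Rochet}. Dubach and Erd\H{o}s \cite{DE} followed it to within $N^{-1/3+\eps}$ of the critical coupling, and Fyodorov, Khoruzhenko and Poplavskyi \cite{FKP} showed for the GUE that $N^{-1/3}$ is the true width of the transition. The purpose of this note is to give a simpler proof of the theorem of Dubach and Erd\H{o}s. \medskip

By a Wigner matrix we mean an $N\times N$ Hermitian matrix $H$ whose entries $h_{jk}$, $j\le k$, are independent and satisfy
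\[
\E h_{jk}=0,\qquad \E|h_{jk}|^2=\frac1N,\qquad \E|\sqrt N h_{jk}|^p\le C_p\quad\text{for all }p.
\]
The entries may be real or complex, and their laws need not be identical or continuous. For a deterministic unit vector $v$ and a time $t>0$, set
\[
G_t:=H+itvv^*,\qquad t^*:=t-\frac1t .
\]
The result, Theorem \ref{thm:outlier} below, is that with high probability, at all bounded times $t>1+N^{-1/3+\eps}$, one eigenvalue of $G_t$ is within $N^{\eps/4}/\sqrt{Nt^*}$ of $it^*$ and all others are below height $N^{\eps}/(N(t^*)^2)$. Our bounds are uniform in $v$, so they also hold for a random $v$ independent of $H$. \medskip

The only earlier proof we know is that of \cite{DE}, which is also outlined in \cite{DR}. Its input is the isotropic local law \cite{KY,EKS,AEKS}, in the bulk and at the edges, which compares $\W(z)=v^*(H-z)^{-1}v$ with the Stieltjes transform $m$ of the semicircle law. A lower bound on $|m-i/t|$ then confines the spectrum to a moving domain, the connected components of this domain are analysed, and Rouch\'e's theorem is applied around one of them. We keep the determinant identity and Rouch\'e's theorem, which are the standard tools for complex outliers \cite{Tao,DE}. The simplification is that $\W$ need not be compared with $m$. It is enough that $\W$ almost satisfies the equation $z+m+1/m=0$, and we never have to solve this equation or study its stability. \medskip

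Section \ref{sec:det} shows that the eigenvalues of $G_t$ in the upper half-plane are exactly the solutions of
\[
z=it^*+\De(z),\qquad \De(z)=z+\W(z)+\frac1{\W(z)} .
\]
A bound on $\De$ then gives both parts of the theorem in a few lines (Proposition \ref{prop:criterion}). This replaces the analysis of the moving domain. A reader who grants the local law, as in \cite{DE}, can go from there directly to Theorem \ref{thm:outlier} and Proposition \ref{prop:other}. \medskip

Section \ref{sec:prob} bounds $\De$ from first principles, and this replaces the local law. The method is due to He, Knowles and Rosenthal \cite{HKR}, building on \cite{KKP,HK,LS}. Our Lemma \ref{lem:sce} is a crude form of their Theorem 1.5(i), and the recursive moment estimate and auxiliary vectors in its proof are theirs. The induction on scales comes from \cite{BKY}; see also \cite{BK}. Two things make the argument short here. The expansion stops at the covariance term, so there are no higher cumulants and no self-improving iteration. And the induction needs only a rough upper bound on the resolvent, which the approximate equation gives at once, with no distinction between bulk and edge.

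\subsection*{Notations and conventions}

\begin{definition}[High probability]
Events $A_N$ hold with high probability if $\PP(A_N^c)=O(N^{-q})$ for every $q>0$. If they depend on parameters, we require the implicit constants to be uniform in these parameters.
\end{definition}

An intersection of polynomially many such events again has high probability. We write $z=E+i\eta$, always with $\eta>0$, and $D(z,r)$ for an open disk. The resolvent is $R=R(z):=(H-z)^{-1}$. For vectors $a,b$ we put $R_{ab}:=a^*Rb$, and an index $k$ stands for the basis vector $e_k$. From $R-R^*=2i\eta R^*R=2i\eta RR^*$ we get the Ward identity and, by Cauchy--Schwarz, a bound on $R^2$:
\begin{equation}\label{ward}
\sum_k|R_{ka}|^2=\sum_k|R_{ak}|^2=\frac{\Im R_{aa}}{\eta},
\qquad
|(R^2)_{ab}|\le\frac{|R_{aa}R_{bb}|^{1/2}}{\eta}.
\end{equation}

\section{Deterministic properties of the spectrum}\label{sec:det}

Here $H$ is an arbitrary Hermitian matrix. If $\la$ is an eigenvalue of $G_t$ with unit eigenvector $u$, then $\la=u^*Hu+it|v^*u|^2$. Hence
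\begin{equation}\label{range}
|\Re\la|\le\|H\|,\qquad 0\le\Im\la\le t .
\end{equation}

\begin{definition}
The weighted resolvent and its defect are
\[
\W(z):=R_{vv}(z),\qquad \De(z):=z+\W(z)+\frac1{\W(z)} .
\]
\end{definition}

By \eqref{ward} we have $\Im\W>0$, so $\De$ is holomorphic on the upper half-plane. It does not depend on $t$.

\begin{proposition}[Fixed point equation]\label{prop:fixed}
For $t>0$, the eigenvalues of $G_t$ in the upper half-plane are the zeros of $z-it^*-\De(z)$, with the same multiplicities.
\end{proposition}

\begin{proof}
Since $vv^*$ has rank one, $\det(G_t-z)=\det(H-z)\,(1+it\W(z))$. On the other hand,
\[
\De(z)-z+it^*=\bigl(1+it\W(z)\bigr)\left(\frac1{\W(z)}-\frac it\right).
\]
The last factor has negative imaginary part, and $\det(H-z)\ne0$.
\end{proof}

\begin{proposition}[Criterion for an outlier]\label{prop:criterion}
Let $t>1$, $L\ge\|H\|$ and $\rho,\eta_0>0$, and put $r:=2\rho/\sqrt{t^*}$. Assume that $r\le\min(L,t^*/2)$, that $\eta_0\le t^*/2$, and that
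\begin{equation}\label{hyp}
|\De(z)|\le\frac{\rho}{\sqrt\eta}\qquad\text{for } |E|\le L,\quad \eta_0\le\eta\le 2t .
\end{equation}
Then $D(it^*,r)$ contains exactly one eigenvalue of $G_t$, counted with multiplicity. Every other eigenvalue $\la$ satisfies
\[
\Im\la<\max\left(\eta_0,\frac{4\rho^2}{(t^*)^2}\right)\le\frac{t^*}2 .
\]
\end{proposition}

\begin{proof}
On the circle $|z-it^*|=r$ we have $\eta\ge t^*/2$, so \eqref{hyp} applies and gives $|\De(z)|<r$. By Rouch\'e's theorem, $z-it^*-\De(z)$ has as many zeros in the disk as $z-it^*$, namely one.

Let $\la$ be an eigenvalue outside the disk, with $\eta:=\Im\la\ge\eta_0$. By Proposition \ref{prop:fixed}, \eqref{range} and \eqref{hyp},
\[
r\le|\la-it^*|=|\De(\la)|\le\frac\rho{\sqrt\eta}.
\]
Thus $\eta\le\rho^2/r^2=t^*/4$. Then $|\la-it^*|>t^*/2$, and the same display gives $\eta<4\rho^2/(t^*)^2$. Finally, $4\rho^2/(t^*)^2=r^2/t^*\le t^*/4$.
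\end{proof}

For a Wigner matrix, $\rho$ will be essentially $N^{-1/2}$. The condition $r\le t^*/2$ reads $(t^*)^3\ge16\rho^2$, which explains the exponent $1/3$.

\section{Emergence of the outlier via integration by parts}\label{sec:prob}

Now let $H$ be a Wigner matrix; all asymptotic inequalities are meant for large $N$. For $j\ne k$, let $\partial_{jk}$ and $\partial_{kj}$ be the Wirtinger derivatives in $h_{jk}$ and $h_{kj}=\overline{h_{jk}}$, and let $\partial_{jj}$ be the ordinary derivative in $h_{jj}$. In all cases
\begin{equation}\label{deriv}
\partial_{jk}R=-Re_je_k^*R,\qquad \partial_{jk}R^*=-R^*e_je_k^*R^* .
\end{equation}
Put $\sigma_{jk}:=N\E h_{jk}^2$ for $j\neq k$ and $\sigma_{jj}:=0$, so that $|\sigma_{jk}|\le1$. Given $j,k$ and $\theta\in[0,1]$, let $H^\theta$ be the matrix $H$ with $h_{jk},h_{kj}$ replaced by $\theta h_{jk},\theta h_{kj}$.

\begin{lemma}[Integration by parts]\label{lem:ibp}
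Let $f$ be a smooth function on Hermitian matrices, bounded together with its first two derivatives. Let $[f]_{jk}$ be the maximum of $|\partial\partial'f(H^\theta)|$ over $\theta\in[0,1]$ and $\partial,\partial'\in\{\partial_{jk},\partial_{kj}\}$. Then
\[
\left|\E[h_{jk}f]-\frac1N\E\bigl[(\partial_{kj}+\sigma_{jk}\partial_{jk})f\bigr]\right|
\le4\,\E\left[\Bigl(|h_{jk}|^3+\frac{|h_{jk}|}N\Bigr)[f]_{jk}\right].
\]
\end{lemma}

\begin{proof}
Expand $f(H)$ to first order around $H^0$; the remainder is at most $2|h_{jk}|^2[f]_{jk}$. Multiply by $h_{jk}$ and take expectations. As $H^0$ is independent of $h_{jk}$, the constant term vanishes and the linear term gives $N^{-1}\E(\partial_{kj}+\sigma_{jk}\partial_{jk})f(H^0)$. Replacing $H^0$ by $H$ changes each of these two derivatives by at most $2|h_{jk}|[f]_{jk}$.
\end{proof}

We apply this to the moments of $Q_x$, where $x$ is a deterministic unit vector and
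\[
Q_x:=1+(z+s)R_{xx},\qquad s:=\frac1N\Tr R,\qquad \psi:=\frac1{\sqrt{N\eta}} .
\]

\begin{lemma}[Approximate equation]\label{lem:sce}
There is a numerical constant $\kappa>0$ with the following property. Fix $\delta\in(0,1/10]$, put $K:=N^\delta$, and let $z$ range over a deterministic subset of $\{|E|\le K,\ 1/N\le\eta\le K\}$. If $|R_{xx}(z)|\le K^3$ with high probability for each such $z$ and each unit vector $x$, then in the same sense $|Q_x(z)|\le K^\kappa\psi$.
\end{lemma}

\begin{proof}
Fix $z$, $x$ and an even integer $n\ge4$. We write $A\lesssim B$ if $|A|\le K^CB$ for large $N$, where $C$ is a numerical constant, independent of $n$ and $\delta$. Factors that depend only on $n$ are absorbed in one power of $K$. Note that $(NK)^{-1/2}\le\psi\le1$. Set
\[
Q:=Q_x,\qquad M:=|Q|+K^{11}\psi,\qquad P:=Q^{n/2-1}\overline Q{}^{n/2},\qquad f_k:=R_{kx}P .
\]
Since $1+zR=HR$, we have $|Q|^n=QP=\sum_{j,k}\overline{x_j}h_{jk}f_k+sR_{xx}P$. Lemma \ref{lem:ibp} therefore gives $\E|Q|^n\le\E|X|+4\E Y$, where
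\[
X:=sR_{xx}P+\frac1N\sum_kd_kf_k,\qquad
Y:=\sum_{j,k}|x_j|\Bigl(|h_{jk}|^3+\frac{|h_{jk}|}N\Bigr)[f_k]_{jk},
\]
and $d_k:=\sum_j\overline{x_j}(\partial_{kj}+\sigma_{jk}\partial_{jk})$. We show that $X,Y\lesssim\psi M^{n-1}$ on an event of high probability. Every bound on derivatives of $Q$ below also holds for $\overline Q$, with $R^*$ in place of $R$ in the proof. \medskip

\noindent\emph{The event.} Let $y_k:=\sum_j\sigma_{jk}\overline{x_j}e_j$, a vector of norm at most one, and let $V$ consist of $x$, the $e_k$ and the $y_k$. By polarization, the hypothesis and the moment bounds, the event
\[
\Omega:=\Bigl\{\max_{a,b\in V}|R_{ab}|\le2K^3,\quad \max_{j,k}|h_{jk}|\le KN^{-1/2}\Bigr\}
\]
has high probability. We work on $\Omega$ until the last step. By \eqref{ward}, the numbers $\al_k:=\psi+|R_{kx}|+|R_{xk}|$ satisfy
\begin{equation}\label{alpha}
\psi\le\al_k\lesssim1,\qquad \sum_k\al_k^2\lesssim N\psi^2 .
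\end{equation}

Given $j,k$, let $R^\theta$ be the resolvent of $H^\theta$ and $B:=\max_{a,b\in V}|R^\theta_{ab}|$. The identity $R^\theta-R=R(H-H^\theta)R^\theta$ gives $|R^\theta_{ab}-R_{ab}|\le4K^4N^{-1/2}B\le B/2$ for $a,b\in V$. Hence $B\le4K^3$ and $|R^\theta_{ab}-R_{ab}|\le16K^7N^{-1/2}$. So $s$ changes by at most the same amount, and $Q$ by at most $128K^{10}N^{-1/2}\le K^{11}\psi$. Together with \eqref{ward}, this shows that at every $H^\theta$, including $H^1=H$,
\begin{equation}\label{apriori}
R_{ab}\lesssim1,\qquad \tfrac1N(R^2)_{ab}\lesssim\psi^2,\qquad R_{lx},R_{xl}\lesssim\al_l,\qquad |Q|\le M
\end{equation}
for $a,b\in V$ and $1\le l\le N$. Here and below, $\al_l$ and $M$ keep their values at $H$. \medskip

\noindent\emph{The term $X$.} By \eqref{deriv}, $d_kR=-R(e_kx^*+y_ke_k^*)R$. Hence $d_kR_{kx}=-R_{kk}R_{xx}-R_{ky_k}R_{kx}$. The average over $k$ of the first term cancels $sR_{xx}$, which leaves
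\[
X=\frac1N\sum_kR_{kx}\bigl(d_kP-R_{ky_k}P\bigr).
\]
Also $d_kR_{xx}=-R_{xk}R_{xx}-R_{xy_k}R_{kx}\lesssim\al_k$ and $d_ks\lesssim\psi^2$. So $d_kQ\lesssim\al_k$ and $d_kP\lesssim\al_kM^{n-2}$. By \eqref{alpha} and $\psi\le M$,
\[
X\lesssim\frac1N\sum_k\bigl(\al_k^2M^{n-2}+\al_kM^{n-1}\bigr)\lesssim\psi M^{n-1}.
\]

\noindent\emph{The term $Y$.} Let $\partial,\partial'\in\{\partial_{jk},\partial_{kj}\}$, and evaluate all derivatives at $H^\theta$ using \eqref{deriv} and \eqref{apriori}. Each term in a first or second derivative of $R_{kx}$ or $R_{xx}$ ends with $R_{jx}$ or $R_{kx}$, so it is $\lesssim\al_j+\al_k$. Moreover $\partial R_{xx}$ equals $-R_{xj}R_{kx}$ or $-R_{xk}R_{jx}$, so it is $\lesssim\al_j\al_k$. Each term in a first or second derivative of $s$ contains a factor $N^{-1}(R^2)_{ab}$, so it is $\lesssim\psi^2\le\al_j\al_k$. Therefore
\[
\partial Q\lesssim\al_j\al_k,\qquad \partial\partial'Q\lesssim\al_j+\al_k,
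\]
and the Leibniz rule gives
\[
[f_k]_{jk}\lesssim(\al_j+\al_k)\bigl(M^{n-1}+\al_j\al_kM^{n-2}+\al_kM^{n-2}\bigr)+\al_j^2\al_k^3M^{n-3}
\lesssim\frac{\al_j\al_k^2}{\psi^2}M^{n-1}.
\]
The second step uses $\psi\le\min(\al_j,\al_k,M)$ and $\al_j,\al_k\lesssim1$. By \eqref{alpha} and Cauchy--Schwarz,
\[
Y\lesssim\frac{M^{n-1}}{N^{3/2}\psi^2}\sum_j|x_j|\al_j\sum_k\al_k^2\lesssim\psi M^{n-1}.
\]

\noindent\emph{Conclusion.} Since $\|R^\theta\|\le N$ always, $|X|+Y$ is at most $1+\max_{j,k}|h_{jk}|^3$ times a power of $N$ depending on $n$. By Cauchy--Schwarz, $\Omega^c$ contributes at most $N^{-n}\le\psi^n$ to the expectations. Thus $\E|Q|^n\lesssim\psi\,\E M^{n-1}$. As $M^n\le2^n(|Q|^n+K^{11}\psi M^{n-1})$, we obtain
\[
\E M^n\lesssim\psi\,\E M^{n-1}\le\psi\,(\E M^n)^{1-1/n}.
\]
So $(\E M^n)^{1/n}\le K^C\psi$ with $C$ numerical, and Markov's inequality gives $\PP(|Q|>K^{C+1}\psi)\le N^{-n\delta}$. Since $n$ is arbitrary, we may take $\kappa=C+1$.
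\end{proof}

\begin{theorem}[Uniform bound on the defect]\label{thm:defect}
For every $\zeta>0$ there is $\delta>0$ such that, with high probability, $|\De(z)|\le N^\zeta/\sqrt{N\eta}$ at all points of
\[
\Sc:=\{z\ :\ |E|\le N^\delta,\ N^{-1+\zeta}\le\eta\le N^\delta\}.
\]
\end{theorem}

\begin{proof}
Choose $\delta\le1/10$ so that $K=N^\delta$ satisfies $K^{\kappa+2}\le N^{\zeta/2}$. Then $K^\kappa\psi\le1/4$ on $\Sc$. Put $w:=z+s$ and $\Qav:=N^{-1}\sum_kQ_{e_k}=1+ws$. If $|\Qav|\le1/2$, then $1/2\le|w|\,|w-z|\le3/2$, and since $|z|\le2K$ this forces
\begin{equation}\label{w}
\frac1{6K}\le|w|\le3K .
\end{equation}

We check the hypothesis of Lemma \ref{lem:sce} on $\Sc_\ell:=\Sc\cap\{\eta\ge K^{-\ell}\}$ by induction on $\ell$. On $\Sc_0$ we have $\|R\|\le1$. If the hypothesis holds on $\Sc_\ell$, then at each point of $\Sc_\ell$ the lemma and \eqref{w} give, with high probability,
\[
|R_{xx}|=\frac{|Q_x-1|}{|w|}\le9K .
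\]
By \eqref{ward}, $|\partial_\eta R_{xx}|\le|R_{xx}|/\eta$, so $\eta|R_{xx}|$ is nondecreasing in $\eta$. For $z\in\Sc_{\ell+1}\setminus\Sc_\ell$ the point $E+iK\eta$ lies in $\Sc_\ell$, and hence $|R_{xx}(z)|\le9K^2\le K^3$ with high probability. After $\lceil1/\delta\rceil$ steps we have covered $\Sc$.

Now apply the lemma to $x=v,e_1,\dots,e_N$ on an $N^{-5}$-net of $\Sc$ of polynomial size. Since $|\partial_zQ_x|\le N^4$ on $\Sc$, with high probability $|Q_v|,|\Qav|\le2K^\kappa\psi\le1/2$ on all of $\Sc$. From $\W=(Q_v-1)/w$ and $s=(\Qav-1)/w$ we get
\[
\De=\Bigl(w+\frac1\W\Bigr)+(\W-s)=\frac{wQ_v}{Q_v-1}+\frac{Q_v-\Qav}{w}.
\]
By \eqref{w}, $|\De|\le36K^{\kappa+1}\psi\le N^\zeta\psi$.
\end{proof}

We can now prove \cite[Theorem 8]{DE}. Label the eigenvalues $\la_j(t)$ of $G_t$ so that they are continuous in $t$.

\begin{theorem}[Emergence of an outlier]\label{thm:outlier}
Fix $\eps>0$ and $T\ge2$. With high probability there is an index $j_{\mathrm{out}}$ such that, for all $t\in(1+N^{-1/3+\eps},T)$,
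\[
|\la_{j_{\mathrm{out}}}(t)-it^*|<\frac{N^{\eps/4}}{\sqrt{Nt^*}},
\qquad
\Im\la_j(t)<\frac{N^\eps}{N(t^*)^2}\quad\text{for } j\ne j_{\mathrm{out}} .
\]
Both right-hand sides are at most $N^{-\eps}t^*$, so $\la_{j_{\mathrm{out}}}(t)$ is separated from the rest of the spectrum. Its trajectory is the only one that diverges as $t\to\infty$.
\end{theorem}

\begin{proof}
We may assume $\eps\le1/3$, as otherwise there are no such times for large $N$. Let $\zeta:=\eps/8$, take $\delta$ from Theorem \ref{thm:defect}, and set
\[
L:=N^\delta/6,\qquad \rho:=N^{-1/2+\zeta},\qquad \eta_0:=N^{-1+\zeta}.
\]
Wigner's count gives $\E\Tr H^{2p}=O(N)$ for each fixed $p$. Indeed, a closed walk of length $2p$ contributes only if it uses each of its edges at least twice; it then has at most $p+1$ vertices and weight $O(N^{-p})$. By Markov's inequality, $\|H\|\le L$ with high probability. We work on the intersection of this event with that of Theorem \ref{thm:defect}, where \eqref{hyp} holds for all $t\le3L$. Note that $3L>T$.

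Let $1+N^{-1/3+\eps}<t\le3L$. Then $t^*>t-1$, so $N(t^*)^3>N^{3\eps}$. This gives the stated comparison with $N^{-\eps}t^*$. It also shows that $r=2N^{\eps/8}/\sqrt{Nt^*}$, $r/t^*$ and $\eta_0/t^*$ tend to zero uniformly in $t$, so Proposition \ref{prop:criterion} applies. It yields both bounds, because for $t<T$
\[
r\le\frac{N^{\eps/4}}{\sqrt{Nt^*}},\qquad
\max\left(\eta_0,\frac{4\rho^2}{(t^*)^2}\right)\le\frac{T^2N^{\eps/4}}{N(t^*)^2}\le\frac{N^\eps}{N(t^*)^2}.
\]

It remains to identify the trajectory. For $1+N^{-1/3+\eps}<t\le3L$, one eigenvalue is strictly above height $t^*/2$ and all others are strictly below. By continuity its index does not depend on $t$. At $t=3L$ its height exceeds $L$. For $t\ge3L$ the spectrum lies in the two disjoint closed disks of radius $L$ around $0$ and $it$, since $itvv^*$ is normal and $\|H\|\le L$. So this trajectory stays in the upper disk and diverges. The others stay bounded, by \eqref{range} and $\sum_j\Im\la_j(t)=t$.
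\end{proof}

The argument of \cite{DE} also covers other ensembles, provided that the isotropic local law is known for them. So does ours, and then Lemmas \ref{lem:ibp} and \ref{lem:sce} and Theorem \ref{thm:defect} are not needed. Let $m(z)$ be the solution of $z+m+1/m=0$ with $\Im m>0$.

\begin{proposition}[Other ensembles]\label{prop:other}
Let $H$ be any random Hermitian matrix. Assume that for all fixed $\zeta,\xi,A>0$, with high probability, $\|H\|\le3$ and
\[
|\W(z)-m(z)|\le\frac{N^\xi}{\sqrt{N\eta}}\qquad\text{for all } |E|\le3,\quad N^{-1+\zeta}\le\eta\le A .
\]
Then the conclusion of Theorem \ref{thm:outlier} holds.
\end{proposition}

\begin{proof}
Take $\xi=\zeta/4$. On this domain $|m|$ is bounded below and $|\W-m|\le N^{-\zeta/4}$, so
\[
|\De|=|\W-m|\,\Bigl|1-\frac1{m\W}\Bigr|\le\frac{N^\zeta}{\sqrt{N\eta}} .
\]
With $A=2\max(T,9)$, the last two paragraphs of the previous proof now apply with $L=3$, for times up to $\max(T,9)$.
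\end{proof}

\end{document}
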